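\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bD}{{\mathbf D}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\gmld}{\operatorname{g-mld}}
\newcommand{\Vol}{\operatorname{Vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{The sharp toric bound for mld versus lct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a germ of toric Fano contraction of dimension $d$ and minimal log discrepancy at least $a$, we bound from below the log canonical threshold of the best invariant hyperplane section. The bound is optimal whenever $1/a$ is an integer, apart from ten pairs $(d,a)$ with $3\le d\le 5$.
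\end{abstract}

\maketitle

\section{Intro}

Let $f\colon X\to Y\ni P$ be a germ of Fano contraction, with $\dim X=d$ and $\dim Y>0$, whose log discrepancies over $P$ are at least $a>0$. How large can the log canonical threshold of $f^*H$ be made, by a good choice of the hyperplane section $P\in H\subset Y$? We look for the exact answer in the toric case.

Ambro~\cite{Am25} proved that for toric germs one can reach the threshold
$$
\gamma(d,a)=\frac{a^{2^{d-1}}}{\prod_{i=1}^d i^{2^{i-1}}},
$$
which obeys the recursion $\gamma(d,a)=\gamma(d-1,a^2/d^2)$. See also~\cite{Am22,Ch24} for the toric case. When $Y$ is a curve, B.~Chen~\cite{Ch23} gave a toric bound of the same order in $a$, and showed that this order is optimal. If moreover $d=2$, the optimal constant is known without the toric assumption~\cite{HJL,Ch22}. For $a$-lc surface singularities there is the bound $a^2/24$~\cite{Ch24}. For arbitrary $a$-lc contractions of Fano type, a positive but non-effective bound is obtained in~\cite{OAI}.

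For $d\ge 2$ and $0<a\le 1$, set
$$
\gamma^*(2,a)=\frac{a^2}{2},\qquad \gamma^*(d,a)=\gamma^*\Big(d-1,\frac{a^2}{1+a}\Big)\quad (d\ge 3).
$$
We write throughout $q=1/a$, $u_1=q$ and $u_{k+1}=u_k(u_k+1)$. Then
$$
\gamma^*(d,a)=\frac{1}{2u_{d-1}^2},\qquad
\frac12\Big(\frac{a}{1+a}\Big)^{2^{d-1}}<\gamma^*(d,a)\le \frac12a^{2^{d-1}}.
$$
For $a=1$, the $u_k+1$ are the Sylvester numbers $2,3,7,43,\ldots$. The sequence $u_k$ also governs the sharp bounds for $\alpha$-invariants and volumes of toric Fano varieties~\cite{Am16,AKN,Zou}. Call $(d,a)$ {\em exceptional} if
$$
d=3,\ a>\tfrac18,\qquad\text{or}\qquad d=4,\ a>\tfrac13,\qquad\text{or}\qquad d=5,\ a>\tfrac12 .
$$

\begin{thm}\label{m1}
Let $P$ be an invariant point of an affine toric variety $Y$ with $\dim Y>0$, and let $f\colon X\to Y$ be a toric contraction with $\dim X=d\ge 2$. Let $B\ge 0$ be an invariant $\R$-divisor with $-(K+B)$ nef over $Y$ and $\mld_{f^{-1}P}(X,B)\ge a$, where $0<a\le 1$. If $(d,a)$ is not exceptional, then
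$$
(X,B+\gamma^*(d,a)f^*H)
$$
is log canonical for some invariant hyperplane section $P\in H\subset Y$. If $(d,a)$ is exceptional, the same holds with the coefficient $\gamma^*(d,a)/16$.
\end{thm}

In both cases the coefficient is larger than $\gamma(d,a)$. The constant $\gamma^*$ cannot be increased when $1/a$ is an integer, and some exception is necessary:

\begin{thm}\label{m2}
Let $d\ge 2$ and $q\ge 1$ be integers, and $a=1/q$. Among the germs of Theorem~\ref{m1} there are the following.
\begin{itemize}
\item[a)] A germ with $Y=\bA^1$ and $B=0$, whose special fiber is irreducible of multiplicity $2u_{d-1}^2$.
\item[b)] For fixed $d$, any prescribed $\dim Y\in\{1,\ldots,d\}$, and $q\to\infty$, germs such that $\lct(X,B;f^*H)\le (1+o(1))\gamma^*(d,a)$ for every invariant $H\ni P$.
\item[c)] For $d=3$ and $a=1$, a germ with $Y=\bA^1$ and $B=0$, whose special fiber is irreducible of multiplicity $9>1/\gamma^*(3,1)$.
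\end{itemize}
\end{thm}

So the optimal constant is known at every $a=1/q$, $q\in\Z_{\ge 1}$, if $d=2$ or $d\ge 6$. Ten pairs $(d,1/q)$ are exceptional, and for them we determine it only up to a factor $16$. We make no claim of exact optimality if $1/a$ is not an integer. If the minimal log discrepancy exceeds $1$, the theorem applies with $a=1$.

Here are three consequences, for $a=1/q$ with $q$ an integer, $(d,a)$ not exceptional, and $n=2u_{d-1}^2$. If $Y$ is a curve, the largest possible multiplicity of a component of the special fiber is exactly $n$. For any $Y$, the divisor $\Sigma_X-\frac1nf^*H$, where $\Sigma_X$ is the toric boundary, is an $n$-complement of $B$ with minimal log discrepancy at least $\frac1n$ over $P$, as in~\cite{Am25}. Finally, the smallest weight of an $a$-lc weighted blow-up of $\bA^d$ is at most $n$; that it is bounded was proved in~\cite{SS}.

The proof keeps from~\cite{Am25} the translation into convex geometry and the induction by passing to the general fiber of a toric rational fibration. We allow fibrations with base of any dimension $k$. The cost of the inductive step is then the volume of a largest simplex in a $k$-dimensional projection of the convex set of log discrepancies. If the cost is too high for every $k$, we compare these volumes along a flag of projections, by an argument with Egyptian fractions. This leaves only the case when a plane slice is almost extremal, and a stability estimate in the plane excludes it.

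As in~\cite{Am25}, the argument applies to toric generalized log varieties $(X,B+\bD_X)$, with $B\ge 0$ invariant and $\bD$ an invariant $\R$-free $\R$-b-divisor. Theorem~\ref{m1} is the case $\bD=0$ of the following.

\begin{thm}\label{mn}
Let $f\colon X\to Y\ni P$, $d$ and $a$ be as in Theorem~\ref{m1}. Let $(X,B+\bD_X)$ be a toric g-log variety, with $-(K+B+\bD_X)$ nef over $Y$ and $\gmld_{f^{-1}P}(X,B+\bD_X)\ge a$. Set $A=16$ if $(d,a)$ is exceptional, and $A=1$ otherwise. Then $(X,B+A^{-1}\gamma^*(d,a)f^*H+\bD_X)$ is g-lc for some invariant hyperplane section $P\in H\subset Y$.
\end{thm}

\section{Preliminaries}

\subsection{Volumes and chords}

Let $N$ be a lattice of rank $d$, with dual $M$. Determinants are computed in a lattice basis. For a convex body $U\subset N_\R$, let $\Vol(U)$ be its volume, normalized so that a unimodular simplex has volume $1$. Let $\nu(U)$ be the largest $\Vol$ of a simplex contained in $U$. We call $U$ {\em hollow} if $N\cap\Int U=\emptyset$. If $0\in U$, set $\|z\|_U=\inf\{t>0\mid z\in tU\}$. A {\em projection of rank $k$} is a surjective homomorphism onto a lattice of rank $k$.

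\begin{lem}\label{radon}
Let $\pi$ be a projection of $N$ of rank $1\le k<d$, with kernel $\Lambda$. Let $p_0,\ldots,p_{k+1}\in U$. Define $c\in\Lambda_\R$ by requiring that
$$
\det\nolimits_\Lambda(c,z_1,\ldots,z_{d-k-1})=\det\nolimits_N(p_1-p_0,\ldots,p_{k+1}-p_0,z_1,\ldots,z_{d-k-1})
$$
for all $z_i\in\Lambda_\R$. Then $c\in \Vol(\pi U)\cdot(U-U)$.
\end{lem}

\begin{proof}
If the $\pi p_i$ lie in an affine hyperplane, then $c=0$. Otherwise, Cramer's rule gives a relation $\sum t_i\pi p_i=0$, $\sum t_i=0$, where $|t_i|$ is the volume of the simplex $S_i=\Conv(\pi p_j\mid j\ne i)$. Choose $j\ge 1$ with $t_j\ne 0$, and replace $p_j-p_0$ in the determinant by $t_j^{-1}\sum t_ip_i\in\Lambda_\R$. This shows that $c=\pm\sum t_ip_i$. The $S_i$ with $t_i>0$ triangulate the convex hull of the $\pi p_i$. Therefore $\sum_{t_i>0}t_i=-\sum_{t_i<0}t_i\le\Vol(\pi U)$.
\end{proof}

\subsection{Two known inequalities}

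The first is classical. It was applied to Sylvester's sequence by Soundararajan~\cite{So}.

\begin{lem}\label{maj}
Let $x_1\ge\cdots\ge x_n\ge 0$ and $y_1,\ldots,y_n>0$. If $x_1\cdots x_j\le y_1\cdots y_j$ for all $j$, then $\sum x_i\le\sum y_i$.
\end{lem}

\begin{proof}
We may suppose $x_n>0$. Then $\sum(y_i-x_i)\ge\sum x_i\log(y_i/x_i)\ge 0$, by Abel summation.
\end{proof}

In the second, the area is normalized so that the lattice has covolume $1$. The lattice width of $L$ is the least length of $m(L)$, for $m\in M\setminus 0$.

\begin{thm}[Averkov--Wagner~\cite{AW}]\label{aw}
Let $L$ be a hollow convex body in the plane, of lattice width $w>1$. Its area is at most $\frac{w^2}{2(w-1)}$ if $w\le 2$, and at most $\frac{3w^2}{3w+1-\sqrt{1+6w-3w^2}}\le 2$ if $w>2$.
\end{thm}

In particular, if $w\ge w_0$ with $1<w_0\le 2$, the area is at most $\frac{w_0^2}{2(w_0-1)}$.

\subsection{From toric germs to polytopes}\label{dict}

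Let $q>0$ be real. A {\em $q$-polytope} is a full dimensional polytope $0\in U\subset N_\R$, with arbitrary real vertices, such that $q^{-1}U$ is hollow and the cone $\sigma=\R_{\ge 0}U$ is generated by $N\cap U$. It is also a $q'$-polytope for $q'\ge q$. The cone $\sigma$ is rational and different from $N_\R$, so we can define
$$
\Gamma(U)=\min\{\max\nolimits_U m\mid m\in M\cap\sigma^\vee\setminus 0\}.
$$
In dimension one, $\Gamma(U)\le q$.

Consider a germ as in Theorem~\ref{mn}, where $X$ is given by a fan $\Delta$ in $N_\R$. By~\cite[Section 4]{Am25}, there is a convex polyhedral set $0\in U\subset N_\R$ with $\R_{\ge 0}U=|\Delta|$, such that the g-log discrepancy of the toric valuation given by a primitive $e\in N\cap|\Delta|$ is $\|e\|_U$. The inequality $\gmld_{f^{-1}P}\ge a$ is equivalent to $N\cap\Int(aU)=\emptyset$. Since $B\ge 0$, the primitive generators of the rays of $\Delta$ belong to $U$. The invariant hyperplane sections through $P$ correspond to the $m\in M\cap|\Delta|^\vee\setminus 0$, and $(X,B+tf^*H+\bD_X)$ is g-lc if and only if $tm\le 1$ on $U$.

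The set $U$ may be unbounded, but it is an increasing union of $q$-polytopes with the same cone. Only finitely many $m\in M$ map the first of them into a given bounded interval. Therefore Theorem~\ref{mn} follows if $\Gamma\le 2Au_{d-1}^2$ for all $q$-polytopes of dimension $d$. This is Proposition~\ref{main}.

Conversely, let $U$ be a $q$-polytope with vertices in $N$. The cones over its faces which do not contain $0$ form a fan with support $\sigma$. It defines a toric contraction $X\to Y\ni P$ with $\dim Y=\dim\sigma^\vee$. Write the non-zero vertices as $n_ie_i$ with $e_i$ primitive, and set $B=\sum(1-\frac{1}{n_i})V(e_i)$. Then $-(K+B)$ is ample over $Y$, and the associated convex set is $U$.

\section{Slices}

Let $U$ be a $q$-polytope of dimension $d$, with cone $\sigma$. For $k=1$, the next lemma is essentially~\cite[Proposition 2.3 and Section 5]{Am25}.

\begin{lem}\label{slice}
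Let $\pi\colon N\to N'$ be a projection of rank $1\le k<d$, with kernel $\Lambda$. Set $\nu=\nu(\pi U)$ and $U_\Lambda=U\cap\Lambda_\R$.
\begin{itemize}
\item[a)] If $0\in\partial(\pi U)$, then $\Gamma(U)\le\nu$.
\item[b)] If $0\in\Int(\pi U)$, then $\nu U_\Lambda$ is a $q\nu$-polytope, $\Gamma(U)\le\Gamma(\nu U_\Lambda)$, and
$(U-U)\cap\Lambda_\R\subset\nu(U_\Lambda-U_\Lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Choose $e_1,\ldots,e_{k-1}\in N\cap U$ whose images are linearly independent and lie in a facet of $\pi\sigma$. With a suitable sign, the form $\pm\det(\pi e_1,\ldots,\pi e_{k-1},\pi(\cdot))\in M\setminus 0$ maps $U$ into $[0,\nu]$.

b) Since $\Lambda_\R$ meets $\Int U$, the slice $U_\Lambda$ is full dimensional in $\Lambda_\R$, and its interior is contained in $\Int U$. So $q^{-1}U_\Lambda$ is hollow.

{\em Step 1: generators.} The cone $\sigma\cap\Lambda_\R$ is generated by the vectors $\sum_{i=0}^jt_ie_i$, where $e_i\in N\cap U$ and $\sum t_i\pi e_i=0$ is a positive relation with minimal support. Here $\pi e_1,\ldots,\pi e_j$ are linearly independent. Complete them to a basis $\pi e_1,\ldots,\pi e_k$ of $N'_\R$, with $e_i\in N\cap U$. By Cramer's rule, we can scale the relation so that the $t_i$ are integers with sum $\Vol\Conv(\pi e_0,\ldots,\pi e_k)\le\nu$. Then $\sum t_ie_i\in\Lambda\cap\nu U_\Lambda$. Hence $\nu U_\Lambda$ is a $q\nu$-polytope.

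{\em Step 2: chords.} Let $\lambda$ be the maximum of $\|-x\|_{\pi U}$ for $x\in\pi U$, and fix $x$ which attains it. Suppose that $-x=\sum_{i=1}^k t_i\pi e_i$, where $t_i\ge 0$, $e_i\in N\cap U$, and $D=|\det(\pi e_1,\ldots,\pi e_k)|\ne 0$. Then $\sum t_i\ge\lambda$, and the simplex with vertices $x,\pi e_1,\ldots,\pi e_k$ has volume $(1+\sum t_i)D$. Therefore
\begin{equation}\label{asym}
(1+\lambda)D\le\nu .
\end{equation}
Such $e_i$ exist, so $1+\lambda\le\nu$. For $p\in U$ there is $p'\in U$, depending only on $\pi p$, with $\pi p+\lambda\pi p'=0$. Then $p+\lambda p'\in(1+\lambda)U_\Lambda$. Applied to two points with the same image, this gives the claimed inclusion.

{\em Step 3: extension.} Let $m_0\in\Lambda^*\setminus 0$ be non-negative on $U_\Lambda$. Its real extensions which belong to $\sigma^\vee$ form a polytope, non-empty by Farkas' lemma and bounded since $\pi\sigma=N'_\R$. Choose a vertex $m$ of this polytope which maximizes the value at a fixed lift of $x$. The vectors $\pi e$, for $e\in N\cap U\cap m^\perp$, span $N'_\R$ since $m$ is a vertex. By maximality, they generate a cone containing $-x$. So the $e_i$ of Step 2 can be chosen in $m^\perp$. The sublattice $\Lambda+\sum\Z e_i$ has index $D$ in $N$, hence $Dm\in M$. For $p\in U$, \eqref{asym} gives
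$$
0\le Dm(p)\le Dm(p+\lambda p')\le D(1+\lambda)\max\nolimits_{U_\Lambda}m_0\le\max\nolimits_{\nu U_\Lambda}m_0 .
$$
Therefore $\Gamma(U)\le\Gamma(\nu U_\Lambda)$.
\end{proof}

For $\mathbf p=(p_0,\ldots,p_{d-1})\in U^d$, consider the linear form
$$
\ell_{\mathbf p}=\det(p_1-p_0,\ldots,p_{d-1}-p_0,\,\cdot\,).
$$

\begin{lem}\label{cover}
\begin{itemize}
\item[a)] $|\ell_{\mathbf p}|\le\Vol(U)$ on $U-U$, for every $\mathbf p$.
\item[b)] For every $z\in\Int\sigma$, there is $\mathbf p$ with $|\ell_{\mathbf p}(z)|\ge\Gamma(U)\|z\|_U$.
\end{itemize}
\end{lem}

\begin{proof}
a) Consider the pyramids with base $\Conv(\mathbf p)$ whose apexes maximize, respectively minimize, $\ell_{\mathbf p}$ on $U$. Their interiors are disjoint, and their volumes add up to the length of $\ell_{\mathbf p}(U)$.

b) Let $t>0$ be maximal with $z-tU\subset\sigma$. There are a facet $F=\sigma\cap m^\perp$, with $m\in\sigma^\vee$, and a point $p_0$ maximizing $m$ on $U$, such that $z-tp_0\in F$. Then $z-tp_0$ lies in the cone generated by some linearly independent $p_1,\ldots,p_{d-1}\in N\cap U\cap F$. Up to sign, $\det(\cdot,p_1,\ldots,p_{d-1})$ is a positive multiple of $m$ which belongs to $M$. Therefore $D=|\det(p_0,\ldots,p_{d-1})|\ge\Gamma(U)$. Writing $z=\sum t_ip_i$ with $t_i\ge 0$, we get $|\ell_{\mathbf p}(z)|=D\sum t_i\ge\Gamma(U)\|z\|_U$.
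\end{proof}

\section{Polygons}

In this section $U$ is a $q$-polytope of dimension two, with $q\ge 1$. Set $L=q^{-1}U$ and $W=\Gamma(U)/q$. Fix $m\in M\cap\sigma^\vee$ with $m(L)=[0,W]$. It is primitive.

\begin{lem}\label{plane}
Suppose $W>2$. There are consecutive lattice points $e,e'$ on the line $m=1$ such that $[e,e']\subset\Int\sigma$, the segment $W[e,e']$ meets $L$, and
$$
L^+=\Conv\big(L\cup\{\pm q^{-1}(e-e')\}\big)
$$
is hollow.
\end{lem}

\begin{proof}
Let $v\in L$ with $m(v)=W$. Choose $e,e'$ so that $[e,e']$ contains $v/W$ and meets $\sigma$ in more than one point. Let $x,y$ be the dual basis. Then $m=x+y$, and both $x$ and $y$ take positive values on $L$.

Suppose $x\in\sigma^\vee$. By the minimality of $m$, there is $v'\in L$ with $x(v')\ge W$. Then $y(v')\le 0\le y(v)$, and $x+m\ge W$ on $[v,v']$. So this segment contains a point $te$ with $t\ge W/2>1$. If $y$ took both signs on $L$, we would get $e\in\Int L$. Therefore $y\in\sigma^\vee$. It follows that $v'=We$, and likewise $We'\in L$. Then $e+e'\in\Int L$, a contradiction. So $x\notin\sigma^\vee$, and by symmetry $y\notin\sigma^\vee$. Hence $[e,e']\subset\Int\sigma$.

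Suppose $z\in N\cap\Int L^+$. The points $z/m(z)$ and $v/W$ belong to $\Int L^+$. If the first is not in $[e,e']$, then $e$ or $e'$ lies between them, and we replace $z$ by it. So we may suppose that $z$ lies in the cone generated by $e,e'$. Then $z\in\Int\sigma\setminus\Int L$, so there is a linear form $\psi$ with $\psi\le 1$ on $L$ and $\psi(z)\ge 1$.

There is $p\in N\cap U$ with $y(p)\le -1$, and $p=-y(p)(e-e')+m(p)e$. If $\psi(e)\ge 0$, then $\psi(p)\le q$ implies $\psi(e-e')\le q$. If $\psi(e)<0$, then $\psi(e')>0$, and again $\psi(e-e')\le q$. By symmetry, $\psi(e'-e)\le q$. Thus $\psi\le 1$ on $L^+$, which contradicts $z\in\Int L^+$.
\end{proof}

\begin{prop}\label{dim2}
$\Gamma(U)\le 2q^2$.
\end{prop}

\begin{proof}
We may suppose $W>2$. Let $v\in L$ with $m(v)>0$. By Lemma~\ref{plane} and $q\ge 1$, the origin is the only interior lattice point of the parallelogram with vertices $\pm v,\pm q^{-1}(e-e')$. Its area is $2m(v)/q$, so Minkowski's theorem gives $m(v)\le 2q$.
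\end{proof}

We also need an estimate near equality, with an error linear in the defect.

\begin{prop}\label{stab}
Let $q\ge 72$, $0\le\delta\le 0.16$, $\theta=1-\delta$ and $\rho=1+3.12\,\delta$. Suppose $\Gamma(U)\ge 2\theta q^2$. Let $C=-C$ be a compact convex set such that $2\theta C\subset L-L$ and
$$
h(z):=\max_{c\in C}\det(c,z)\ge\|z\|_L\qquad(z\in\Int\sigma).
$$
Then $\rho(1+\sqrt\delta)C$ contains a non-zero lattice point, and $\det(c,c')\ge\frac{1}{\rho^2\theta}$ for some $c,c'\in C$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{plane}, and choose $v\in L$ in the cone over $[e,e']$, with $m(v)=2\theta q$. Use the real coordinates $(\xi,\xi')$ in which $v=(1,1)$ and $q^{-1}(e-e')=(1,-1)$. Then $N$ has covolume $1/\theta$, and $m=\theta q(\xi+\xi')$. As in the previous proof, $\|z\|_\infty\ge 1$ for $z\in N\setminus 0$.

{\em Step 1: an upper bound for $L$.} The triangle $T$ with vertices $(1,1),\pm(1,-1)$ is contained in $L^+$. For $z\in N\setminus 0$, the form $\det(\cdot,z)$ varies by $2\theta\|z\|_\infty$ along one of its edges. So $L^+$ has lattice width at least $2\theta$. By Theorem~\ref{aw}, its area in our coordinates is at most $2\lambda$, where $\lambda=\frac{\theta}{2\theta-1}$.

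Let $\mu,\mu'\ge 1$ be the maxima of $\xi,\xi'$ on $L^+$. The mixed area of $L^+$ and $T$ is $\mu+\mu'$. Since $T\subset L^+$, we get $\mu+\mu'\le 2\lambda$. In particular $\mu\le 2\lambda-1=\frac{1}{1-2\delta}$. Since $\xi+\xi'\ge 0$ on $L$, we also have $\xi'(L)\subset[-\mu,\mu']$. The assumptions on $C$ now give
$$
h(1,0)\le\lambda,\qquad h\ge(1-2\delta)\xi\ \text{ on }\Int\sigma .
$$

{\em Step 2: a lower bound for $C$.} We have $\xi(e)=\|e\|_\infty\ge 1$ and $\xi(e)+\xi'(e)=\frac{1}{\theta q}\le\frac1{51}$. So for $|s|\le 1$, the point $(\frac{51}{50},s)$ lies in the cone generated by $e$ and $v$, hence in $\Int\sigma$. Since $\lambda\le 1+2\delta$,
$$
h(1,s)\ge h(\tfrac{51}{50},s)-\tfrac1{50}h(1,0)\ge 1-2.08\,\delta\ge\rho^{-1}.
$$
The same holds with the coordinates exchanged, so $h\ge\rho^{-1}\|\cdot\|_\infty$ everywhere. By duality,
$$
\{|\xi|+|\xi'|\le 1\}\subset\rho\theta\, C .
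$$
This gives $c$ and $c'$. It remains to find a non-zero lattice point with $|\xi|+|\xi'|\le(1+\sqrt\delta)/\theta$.

{\em Step 3: the lattice point.} Choose $z=(p,s)$ and $z'=(s',p')$ in $N$ with $|s|,|s'|<1$ and $p,p'>0$ minimal. They are primitive, and $1\le p,p'\le 1/\theta$ by Minkowski's theorem. The number $pp'-ss'$ is a positive multiple of $1/\theta$, less than $3/\theta$. If it equals $2/\theta$, then $\frac12(z+z')\in N$ and $ss'<0$, say $s'<0$. But then $\frac12(z+z')\in(0,1)\times(0,p')$, against the choice of $z'$. So $ss'=pp'-1/\theta$, and $|ss'|\le\delta/\theta^2$. Therefore $z$ or $z'$ has the required property.
\end{proof}

\section{A flag of projections}\label{flagsec}

Let $U$ be a $q$-polytope of dimension $d$. We project it successively along shortest vectors, as in Korkine--Zolotarev reduction; compare~\cite{KL}. Set $N_d=N$ and $U_d=U$. Given $N_k$ and $U_k$, choose $z_k\in N_k\setminus 0$ such that
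$$
c_k=\|z_k\|_{U_k-U_k}
$$
is minimal. Let $N_{k-1}=N_k/\Z z_k$, and let $U_{k-1}$ be the image of $U_k$. Denote $\nu_k=\nu(U_k)$ and $\omega_k=2^kk!/\binom{2k}{k}$. Thus
$$
\omega_2=\tfrac43,\quad\omega_3=\tfrac{12}{5},\quad\omega_4<5.5,\quad\omega_5<16,\quad\omega_{k+1}\le k\omega_k\ \ (k\ge 2).
$$

\begin{lem}\label{red}
For $2\le k\le d$:
\begin{itemize}
\item[a)] $c_k\le 2c_{k-1}$.
\item[b)] $\nu_kc_k\le\Vol(U_{k-1})$.
\item[c)] $\nu_kc_k^k\le\omega_k$.
\item[d)] If $d\ge 3$, then $\nu_3c_2^2c_3\le 2$ and $\nu_3c_1c_3^2\le 2$.
\end{itemize}
\end{lem}

\begin{proof}
a) Some lift of $z_{k-1}$ to $N_k$ has the form $p+tz_k$, with $p\in c_{k-1}(U_k-U_k)$ and $|t|\le\frac12$. Hence $c_k\le c_{k-1}+\frac12c_k$.

b) Apply Lemma~\ref{radon} to $N_k\to N_{k-1}$ and the vertices of a largest simplex.

c) A $k$-simplex $S$ satisfies $\Vol(S-S)=\binom{2k}{k}\Vol(S)$~\cite{RS}. Apply Minkowski's theorem to $c_k(U_k-U_k)$.

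d) The theorems of Minkowski and Brunn--Minkowski give $\Vol(U_2)c_2^2\le 2$. The first inequality follows from b). For the second, let $\varphi\colon N_3\to N_1\simeq\Z$ be the projection. Order the vertices $p_0,\ldots,p_3$ of a largest simplex in $U_3$ by the value of $\varphi$. For $i=1,2$, choose $p_i'\in[p_0,p_3]$ with $\varphi(p'_i)=\varphi(p_i)$. Then
$$
\nu_3=\varphi(p_3-p_0)\,|\det\nolimits_{\ker\varphi}(p_1-p_1',p_2-p_2')| .
$$
The first factor is at most $1/c_1$. The second is at most half of the area of $(U_3-U_3)\cap\varphi^\perp$, and this area is at most $4/c_3^2$ by Minkowski's theorem.
\end{proof}

\begin{prop}\label{shake}
There are $b_i\in[0,c_i]$, with $\sum_{i=1}^db_i=1/q$, such that for all $k\le d$ and $I\subset\{1,\ldots,k\}$
$$
\Vol(U_k)\prod_{i\in I}b_i\prod_{j\le k,\ j\notin I}c_j\le\frac{k!}{|I|!}.
$$
In particular, $\Vol(U_k)\,b_1\cdots b_k\le 1$.
\end{prop}

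\begin{proof}
We use Blaschke's shaking along the flag. For a compact convex set $C\subset N_{k,\R}$ and $x\ge 0$, let $C[x]\subset N_{k-1,\R}$ be the set of points over which $C$ contains a translate of $[0,xz_k]$. Define
$$
\Omega(C)=\{x\in\R_{\ge 0}^k\mid C[x_k][x_{k-1}]\cdots[x_1]\ne\emptyset\}.
$$
Passing from $C$ to $\{(y,x)\mid y\in C[x]\}$ preserves convexity and volume. By iteration, $\Omega(C)$ is convex and has the volume of $C$. It is stable under decreasing the coordinates inside $\R_{\ge0}^k$. It does not change if $C$ is translated, and $\Omega(tC)=t\Omega(C)$ for $t>0$. If $(q,\ldots,q)\in\Omega(C)$, then $C$ meets $qN_k$: by induction $C[q]$ contains a point of $qN_{k-1}$, and the fiber of $C$ over it has length at least $q$.

Let $\Omega=\Omega(U)$. If $(q',\ldots,q')\in\Omega$ for some $q'>q$, then a translate of $\frac{q}{q'}U$ contained in $\Int U$ meets $qN$, which is impossible. So $(q,\ldots,q)$ is not an interior point of $\Omega-\R^d_{\ge 0}$. By separation, there are $b_i\ge 0$ with $q\sum b_i=1$ and $\sum b_ix_i\le 1$ on $\Omega$.

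Since $U_k[0]=U_{k-1}$, we have $\Omega(U_k)=\Omega\cap(\R^k\times 0)$. The maximum of $x_j$ on $\Omega$ is attained on the $j$-th axis, and equals $1/c_j$. Hence $b_j\le c_j$, and $\Omega(U_k)$ is contained in the subset of $\R^k_{\ge 0}$ given by $\sum_{i\in I}b_ix_i\le 1$ and $c_jx_j\le 1$ for $j\notin I$. Compare volumes.
\end{proof}

\section{The sharp bound}

By Section~\ref{dict}, the following implies Theorem~\ref{mn}.

\begin{prop}\label{main}
Let $U$ be a $q$-polytope of dimension $d\ge 2$, with $q\ge 1$. Then $\Gamma(U)\le 2Au_{d-1}^2$, where $A=16$ if $(d,1/q)$ is exceptional, and $A=1$ otherwise.
\end{prop}

\begin{proof}
We use induction on $d$, starting from Proposition~\ref{dim2}. Let $d\ge 3$, $\kappa=u_{d-2}$ and $u=u_{d-1}=\kappa(\kappa+1)$. Suppose by contradiction that $\Gamma(U)>2Au^2$. We keep the notation of Section~\ref{flagsec}.

Set $s_i=u_i+1$ for $i\le d-2$, $s_{d-1}=2Au$, and $G=2Au^2/q$. Then
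$$
s_1\cdots s_k=\frac{u_{k+1}}{q}\ \ (k\le d-2),\qquad s_1\cdots s_{d-1}=G,\qquad\sum_{i=1}^{d-2}\frac1{s_i}=\frac1q-\frac1u .
$$
The ratios $g_j=s_{j+1}/s_j$ are $u_j+\frac{1}{u_j+1}$ for $j\le d-3$, and $g_{d-2}=2A\kappa$. So, whenever they are defined,
\begin{equation}\label{g1}
g_1\ge\tfrac32,\qquad g_2\ge\max(g_1,\tfrac73),\qquad g_4\ge 42,\qquad g_j\ge 2j\ \ (j\ge 3).
\end{equation}
Set $\tau_0=1-\frac{2}{3\kappa}$ if $A=1$, and $\tau_0=1$ if $A=16$. If $A=1$, then $\kappa\ge 8,12,42,42,1806,\ldots$ for $d=3,4,5,6,7,\ldots$, and $\kappa\tau_0^2>\kappa-2$. If $A=16$, then $\kappa\ge 1,2,6$ for $d=3,4,5$. In both cases
\begin{equation}\label{g2}
\tau_0^2g_{d-2}\ge
\begin{cases}
12 & (d=3),\\
18 & (d=4),\\
18(d-2) & (d\ge 5).
\end{cases}
\end{equation}

{\em Step 1}: We have $\nu_k>s_1\cdots s_k$ for $1\le k\le d-1$.

Suppose not, and apply Lemma~\ref{slice} to $N\to N_k$. In case a), $\Gamma(U)\le\nu_k\le 2Au^2$. In case b) with $k=d-1$, $\Gamma(U)\le q\nu_k\le 2Au^2$. In case b) with $k\le d-2$, the rescaled slice is a $u_{k+1}$-polytope of dimension $d-k$. If $(d,1/q)$ is not exceptional, neither is $(d-k,1/u_{k+1})$. So induction gives $\Gamma(U)\le 2Au^2$. Each case is a contradiction.

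{\em Step 2}: Set $\beta_i=b_i$ for $i\le d-2$, and $\beta_{d-1}=b_{d-1}+b_d$. By Lemma~\ref{red}.a), $\beta_{d-1}\le 3c_{d-1}$. For a non-empty set $I\subset\{1,\ldots,d-1\}$ with $n\le d-2$ elements, denote
$$
\langle I\rangle=s_1\cdots s_n\prod_{i\in I}\beta_i .
$$
We show that $\langle I\rangle<1$, and that $\langle I\rangle<\tau_0$ if $n=d-2$ and $d-1\in I$.

Let $I$ be a counterexample with $n$ minimal, and $k=\max I$. By Step 1 and Proposition~\ref{shake}, $k>n$. Set $\epsilon=1$ if $k\le d-2$. If $k=d-1$, set $\epsilon=3$ for $n<d-2$, and $\epsilon=3/\tau_0$ for $n=d-2$. Then
\begin{equation}\label{I}
\epsilon s_1\cdots s_n\,c_k\prod_{i\in I\setminus k}b_i\ge 1,\qquad\epsilon s_nc_i\ge 1\ \ (i\in I),
\end{equation}
where the second inequality follows from minimality, applied to $I\setminus i$.

{\em Case $n\ge 3$.} Let $l=k-n$. If $j<k$ is not in $I$, and $i$ is the next element of $I$, then $c_j\ge 2^{j-i}c_i$. The sum of the $l$ differences $i-j$ is at most $l(l+1)/2$. Lemma~\ref{red}.b), Proposition~\ref{shake} for $U_{k-1}$ and $I\setminus k$, and \eqref{I} give
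$$
\nu_k\le\frac{(k-1)!}{(n-1)!}\,2^{l(l+1)/2}\,\epsilon^{l+1}s_1\cdots s_n\,s_n^l .
$$
By Step 1,
$$
1<\epsilon^{l+1}\prod_{j=n}^{k-1}j\Big(\frac{2}{g_j}\Big)^{k-j}.
$$
By \eqref{g1}, the factor with $j=k-1$ is at most $1$, and each of the others is at most $1/j\le 1/3$. So the right hand side is at most $1$ if $k\le d-2$. If $k=d-1$, it is at most $18(d-2)/(\tau_0^2g_{d-2})\le 1$. This is a contradiction.

{\em Case $n=2$, $k=3$.} Lemma~\ref{red}.d) and \eqref{I} give $\nu_3\le 2\epsilon^2s_1s_2^2$. By Step 1, $g_2<2\epsilon^2$. This contradicts \eqref{g1} if $d\ge 5$, and \eqref{g2} if $d=4$.

{\em Remaining cases.} Here $n=1$, or $n=2$ and $k\ge 4$. Lemma~\ref{red}.c), \eqref{I} and Step 1 give
$$
s_1\cdots s_k/s_n^k<\omega_k\epsilon^k .
$$
For $k=2$ this reads $g_1<\frac43\epsilon^2$, against \eqref{g1} or \eqref{g2}. For $k=3$ it reads $g_1^2g_2<\frac{12}5\epsilon^3$, with $\epsilon\le 3$. But $g_1^2g_2>5$ always, and $g_1^2g_2\ge 144$ if $d=4$. For $k\ge 4$ we have $\epsilon\le 3$, and the left hand side is at least $T_k=s_1\cdots s_k/s_2^k$. Now $T_4\ge g_2g_3\ge 14>\omega_4$, and $g_2g_3\ge 448>3^4\omega_4$ if $d=5$. Moreover $T_{k+1}=T_kg_2\cdots g_k\ge 14g_kT_k$. Hence $T_5\ge 14^2\cdot 42>3^5\omega_5$, and by induction $T_k>3^k\omega_k$ for all $k\ge 5$. This completes Step 2.

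{\em Step 3}: We reduce to an almost extremal situation.

Let $x_1\ge\cdots\ge x_{d-1}$ be the $\beta_i$ in decreasing order. Their sum is $1/q$. Set
$$
\tau=\frac uq\,x_1\cdots x_{d-2},\qquad\tau'=\max(\tau,\tau_0),\qquad\Theta=\frac{u^2}{q}\beta_1\cdots\beta_{d-1}.
$$
By Step 2, $\tau<1$, and for every $\Theta'>\Theta$ we may apply Lemma~\ref{maj} with
$$
(y_1,\ldots,y_{d-1})=\Big(\frac1{s_1},\ldots,\frac1{s_{d-3}},\frac{\tau'}{s_{d-2}},\frac{\Theta'}{\tau'u}\Big).
$$
Since $u/s_{d-2}=\kappa$, we obtain
\begin{equation}\label{low}
\Theta\ge\tau'\big(1+\kappa(1-\tau')\big).
\end{equation}
In particular the $\beta_i$ are positive. Set $V=1/(b_1\cdots b_{d-2})\ge\Vol(U_{d-2})$. By Step 1 and Lemma~\ref{red}.b), $Gc_{d-1}<V$. Therefore
$$
2A\Theta=G\beta_{d-1}/V<3 .
$$
If $A=16$, this contradicts \eqref{low}. So $A=1$, $\kappa\ge 8$ and $\tau_0\ge\frac{11}{12}$. If $\tau\le\tau_0$, then \eqref{low} gives $\Theta\ge\frac{11}{12}\cdot\frac53>\frac32$, again a contradiction. Hence $\tau>\tau_0$. By Step 2, $x_1,\ldots,x_{d-2}$ are the numbers $b_1,\ldots,b_{d-2}$, so $qV=u/\tau$. With $\eta=1-\tau\in(0,\frac1{12})$, \eqref{low} gives
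\begin{equation}\label{low2}
\Theta\ge(1-\eta)(1+8\eta)\ge 1+\tfrac{19}{3}\eta .
\end{equation}

{\em Step 4}: We bound $\Theta$ from above, using the plane slice.

Let $\Lambda$ be the kernel of $N\to N_{d-2}$. Since $\nu_{d-2}\le V<\Gamma(U)$, we are in case b) of Lemma~\ref{slice}. So $U'=VU_\Lambda$ is a $q'$-polytope of dimension two, where $q'=qV=u/\tau\ge 72$. Set $\theta=\tau^2$, $\delta=1-\theta\le 0.16$ and $L=U'/q'=U_\Lambda/q$. Then
$$
\Gamma(U')\ge\Gamma(U)>2u^2=2\theta q'^2 .
$$
For $\mathbf p\in U^d$, define $c_{\mathbf p}\in\Lambda_\R$ by $\det_\Lambda(c_{\mathbf p},\cdot)=\ell_{\mathbf p}|_{\Lambda_\R}$. Let $C$ be the convex hull of all $\pm c_{\mathbf p}/G$. By Lemmas~\ref{radon} and~\ref{slice}.b),
\begin{equation}\label{chord}
GC\subset V\big((U-U)\cap\Lambda_\R\big)\subset qV^2(L-L).
\end{equation}
Since $G=2\theta qV^2$, we get $2\theta C\subset L-L$. If $z$ is in the interior of the cone of $U'$, then $z\in\Int\sigma$, and Lemma~\ref{cover}.b) gives $\max_{c\in C}\det_\Lambda(c,z)\ge q\|z\|_U=\|z\|_L$. So Proposition~\ref{stab} applies to $U'$ and $C$.

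Denote $x=Gb_{d-1}/V$, $y=Gb_d/V$ and $R=\rho(1+\sqrt\delta)$. From $Gc_{d-1}<V$ we get $x\le 1\le R$. Since $RC$ contains a non-zero lattice point, \eqref{chord} gives $c_d\le RV/G$. Hence $y\le R$. By \eqref{chord} and Lemma~\ref{cover}.a), $G^2\det_\Lambda(c,c')\le V\Vol(U)$ for all $c,c'\in C$. Together with $\Vol(U)b_{d-1}b_d\le V$, this gives $xy\le\rho^2\theta$. From $(R-x)(R-y)\ge 0$ we deduce
$$
2\Theta=x+y\le R+\frac{xy}{R}\le\rho(1+\sqrt\delta)+\rho(1-\sqrt\delta)=2\rho .
$$
Since $\delta\le 2\eta$, it follows that $\Theta\le 1+6.24\,\eta$. This contradicts \eqref{low2}.
\end{proof}

\section{Extremal germs}

We prove Theorem~\ref{m2}. By Section~\ref{dict}, it suffices to construct suitable $q$-polytopes with vertices in the lattice.

a) Let $U(2,q)$ be the triangle with vertices $(\pm1,0)$ and $(2q-1,2q^2)$. The interior of $q^{-1}U(2,q)$ is given by
$$
y>0,\qquad y<qx+1,\qquad q^2x-(q-1)y<q .
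$$
An integral solution would have $1\le y\le qx$, hence $q^2x-(q-1)y\ge qx\ge q$. So $U(2,q)$ is a $q$-polytope.

The dimension is raised by a pyramid construction, as in the examples of~\cite{Am16,Ch23}. If $U'$ is a lattice $q(q+1)$-polytope, set
$$
U=\Conv\big(\{(0,-1)\}\cup (U'\times\{q\})\big).
$$
The last coordinate maps $q^{-1}U$ onto $[-\frac1q,1]$, and the slice over $0$ is $\frac{1}{q(q+1)}U'$. So $U$ is a $q$-polytope. Its cone is the product of the cone of $U'$ with $\R$. Therefore $\Gamma(U)=\Gamma(U')$, and the base $Y$ does not change.

Starting from $U(2,u)$, with $u=u_{d-1}$, we obtain after $d-2$ steps a $q$-polytope $U(d,q)$. It is a simplex with primitive vertices. The origin is in the relative interior of its facet $Q$ given by $y=0$, and the opposite vertex is
$$
p=(2u-1,2u^2,u_{d-2},\ldots,u_1).
$$
So $Y=\bA^1$, $B=0$, and the special fiber is $2u^2V(p)$.

b) The point $z=(0,1,0,\ldots,0)$ belongs to $q^{-1}U(d,q)$. Hence
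$$
U''=\Conv\big(\{0,p\}\cup(z+Q)\big)\subset\tfrac{q+1}{q}U(d,q)
$$
is a lattice $(q+1)$-polytope. Its cone is strictly convex, so $\dim Y=d$. The facet $Q$ contains $(q/u,0,\ldots,0)$ and $(1,0,u_{d-2},\ldots,u_1)$, so that
$$
p-2u^2z\in\Big(\frac{(2u-2)u}{q}+1\Big)Q\subset\frac{2u^2}{q}Q .
$$
If $m\in M\setminus 0$ is non-negative on $U''$, then $m(z)\ge 1$, and $m\ge -m(z)$ on $Q$. Therefore $\Gamma(U'')\ge 2u^2(1-\frac1q)$.

Given $2\le s\le d$, take this example in dimension $s$, with $u_{d-s+1}$ in place of $q+1$, and apply the pyramid construction $d-s$ times. The result is a $q$-polytope of dimension $d$, with $\dim Y=s$ and $\Gamma\ge(2-o(1))q^{2^{d-1}}$. The case $s=1$ is a).

c) Let $N=\{y\in\R^3\mid y_2,y_3\in\Z,\ y_1\in\frac{y_2-y_3}{3}+\Z\}$, and let $U$ be given by $y_i\le 1$ and $\sum y_i\ge 0$. Its vertices are $(1,1,1)$ and the permutations of $(-2,1,1)$, all primitive in $N$. An interior lattice point would have $y_2=y_3=0$ and $y_1\in\Z\cap(0,1)$, so $U$ is a $1$-polytope. Its cone is a half-space, defined by the primitive form $3\sum y_i\in M$. This form takes the value $9$ at $(1,1,1)$. \qed

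\end{document}
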